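# Constant Average Distortion Is Not Out of the Question: One Query per Voter Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** When utilities are drawn i.i.d., the *average distortion* of a mechanism compares the expected optimal welfare to the expected welfare it achieves. Caragiannis and Fehrs asked whether a few value queries per voter give constant average distortion for general distributions, and whether the mechanism must know the distribution. We settle both questions. Our mechanism, *calibrated voting*, is deterministic, asks each voter at most one question, knows nothing about the distribution, and has constant average distortion. For known distributions, $O(1/\varepsilon^2)$ queries per voter give average distortion $1+\varepsilon$. For distributions that are both unknown and voter-specific, no constant number of queries gives constant average distortion.

## 1 Introduction

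A ranked ballot says which alternatives a voter prefers, but not by how much. The welfare lost for this reason is measured by *distortion* [Procaccia and Rosenschein, 2006]. A natural remedy is to supplement ballots with *value queries*, each revealing one voter's utility for one alternative [Amanatidis et al., 2021]. In the worst case this remedy is costly. With $m$ alternatives, a deterministic mechanism needs $\Theta(\log m)$ queries per voter to reach constant distortion [Caragiannis and Fehrs, 2024; Amanatidis et al., 2026].

Caragiannis and Fehrs [2024] studied the same question for i.i.d. utilities. Without queries, every rule has average distortion $\Omega(m)$, even for a known distribution on $\{0,1\}$. With one query per voter, they obtained a bound of $27$ for such distributions. For a general distribution with mean $\mu$ and variance $s^2$, they obtained a randomized bound of $O(\log m+\log(s^2/\mu^2))$.

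Their main open problem is whether few queries give constant average distortion for general distributions. Since their mechanisms take the distribution as input, they also ask whether this knowledge can be removed.

Our aim is to **achieve constant average distortion with a single query per voter and no knowledge of the distribution.**

### 1.1 Our Results

We begin in Section 3 with known distributions, which may differ across voters. One query per voter gives average distortion at most $4.32$, and $K$ queries give $1+O(1/\sqrt K)$. Both bounds are deterministic, and both also hold for matching and committee selection.

Our main result, in Section 4.1, removes the knowledge of a common distribution. Calibrated voting makes at most one query per voter, at positions fixed in advance. It has constant average distortion for every distribution with finite mean and for all numbers of voters and alternatives. The number of queries is optimal, by the $\Omega(m)$ bound above.

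In Section 4.2 we show that the two relaxations cannot be combined for free. If the distributions are unknown *and* voter-specific, constant average distortion requires $\Omega(\log\log m)$ queries per voter, and $O((\log\log m)^2)$ suffice.

### 1.2 Related Work

Our starting point is the *binomial voting* rule of Gonczarowski et al. [2023], in the model of Boutilier et al. [2015]. Their key idea is that a position in a ranking is linked to a quantile of the utility distribution by a binomial tail, whatever that distribution may be. They use this link to lower-bound expected order statistics, which yields guarantees in terms of the median or other quantiles. They do not consider queries. We use the link in both directions: one query measures a quantile, and that measurement predicts the value of other voters' approvals.

The closest results are those of Caragiannis and Fehrs [2024], from whom we also take the idea of maximizing the welfare implied by query answers. In the worst case, Ebadian and Shah [2025] give optimal deterministic bounds for any fixed number of queries, and these are polynomial in $m$. Amanatidis et al. [2026] reach $1+\varepsilon$ with $O(\log m)$ queries. For matching with random utilities and no queries, Caragiannis et al. [2026] show that the optimal ratio is $e/(e-1)$.

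Several other ingredients have precedents:

- Resampling from a posterior goes back to Thompson [1933].
- Using one agent's value to calibrate a mechanism for others appears in Dhangwatnotai et al. [2015].
- Lemma B.2 is in the spirit of known estimates for sums of independent variables [Latała, 1997; Hitczenko and Montgomery-Smith, 2001].
- Section 4.2 adapts geometric thresholds with binary search [Amanatidis et al., 2021], and the device of hiding a high block of values in a staircase [see, e.g., Amanatidis et al., 2026].

## 2 Model and Preliminaries

There are $n$ voters and $m\ge2$ alternatives. Voter $i$ has utility $u_{ij}$ for alternative $j$, drawn from a distribution $\mathcal D_i$ on $[0,\infty)$ with finite mean. All draws are independent. Each voter ranks the alternatives by utility, breaking ties uniformly at random. The distribution is *common* if all $\mathcal D_i$ are equal.

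### 2.1 Average Distortion

A *$K$-query mechanism* sees the rankings, asks each voter for at most $K$ of her utilities, and selects a winner. It is *distribution independent* if it is not given the $\mathcal D_i$. Let
$$\mathrm{OPT}=\mathbb E\Big[\max_j\sum_i u_{ij}\Big],$$
and let $\mathrm{ALG}$ be the expected total utility of the winner. The *average distortion* is $\mathrm{OPT}/\mathrm{ALG}$, with $0/0=1$.

### 2.2 Positions and Quantiles

For a distribution $\mathcal D$, write $G(y)=\Pr[u>y]$ and $Q(p)=\inf\{y\ge0: G(y)\le p\}$. Then $Q$ is nonincreasing, $G(Q(p))\le p$, and $Q(p)>y$ if and only if $p<G(y)$.

We generate utilities as $u_{ij}=Q_i(q_{ij})$, where the *quantiles* $q_{ij}$ are i.i.d. uniform on $(0,1)$. Voters rank by increasing quantile. Each ranking is therefore uniformly random and independent of the voter's sorted quantiles $z_1<\dots<z_m$.

The identity behind binomial voting is
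$$\Pr[z_r\le p]=\sum_{\ell=r}^m\binom m\ell p^\ell(1-p)^{m-\ell}=\Pr[\mathrm{Bin}(m,p)\ge r].$$
We need three consequences.

**Lemma 2.1.** *For $1\le r\le m$:*

1. *If $r/m\le p\le1$, then $\Pr[z_r\le p]\ge\frac12$.*
2. $\Pr[z_r\le \frac r{8m}]\le\frac18(\frac e8)^{r-1}$.
3. $\frac1r\sum_{s=1}^r\mathbb E[Q(z_s)]\ge\frac19Q(\frac r{8m})$.

*Proof.* Part 1 holds because every median of $\mathrm{Bin}(m,p)$ is at least $\lfloor mp\rfloor$ [Kaas and Buhrman, 1980].

For part 2, a union bound gives $\binom mr(\frac r{8m})^r\le 8^{-r}r^r/r!\le8^{-r}e^{r-1}$.

For part 3, let $Z\sim\mathrm{Bin}(m,\frac r{8m})$. The sum is at least $Q(\frac r{8m})\,\mathbb E[\min(Z,r)]$. Since $\min(Z,r)\ge Z-\frac{Z(Z-1)}{2r}$, the last expectation is at least $\frac r8-\frac r{128}\ge\frac r9$. ∎

We also use a standard bound on maxima.

**Lemma 2.2.** *Suppose that for each $j$, the variables $y_{ij}\ge0$ are independent across $i$, and $y_{ij}$ is distributed as $y_i$. For every $\lambda>0$,*
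$$\mathbb E\Big[\max_j\sum_iy_{ij}\Big]\le\frac1\lambda\Big(\ln m+\sum_i\ln\mathbb E[e^{\lambda y_i}]\Big).$$
*If $y_i\le b/\ln m$ for all $i$, then the left side is at most $b+2\sum_i\mathbb E[y_i]$.*

*Proof.* Apply Jensen's inequality to the exponential of the maximum, and bound the maximum by the sum over $j$. For the second claim, take $\lambda=(\ln m)/b$ and use $e^x\le1+2x$ on $[0,1]$. ∎

## 3 The Case of Known Distributions

In this section we allow any nonempty set $\mathcal X\subseteq[m]^n$ of feasible outcomes. Outcome $x$ has welfare $\sum_iu_{i,x_i}$, and $\mathrm{OPT}$ and $\mathrm{ALG}$ are defined accordingly. Voting corresponds to constant vectors, matching to injective vectors, and Chamberlin–Courant committees to vectors with a bounded number of distinct entries.

**Theorem 3.1.** *Query each voter's top $K$ positions, and select the outcome of largest conditional expected welfare. For all $n,m,\mathcal X$ and $\mathcal D_1,\dots,\mathcal D_n$, this mechanism satisfies*
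$$\mathrm{ALG}\ge\Big(1-\frac2{\sqrt K}-\frac4K\Big)\mathrm{OPT}.$$
*For $K=1$, its average distortion is at most $4.32$.*

This mechanism does at least as well as any randomized procedure that uses the same information. We compare it to one that resamples the utilities.

Fix thresholds $t_i\in[0,\infty]$ and nonincreasing functions $h_i\ge0$, and let $\tau_i=G_i(t_i)$. The *signal* of voter $i$ is her ranking, together with those of her top $K$ utilities that exceed $t_i$.

Independently for each voter, draw $\tilde q_i$ from the conditional distribution of $q_i$ given her signal, and set $\tilde u_{ij}=Q_i(\tilde q_{ij})$. Then $\tilde q$ has the same distribution as $q$. Select the outcome $\tilde x$ that maximizes $\sum_ih_i(\tilde q_{i,x_i})$, breaking ties by a fixed order on $\mathcal X$.

The following lemma is proved in Appendix A.

**Lemma 3.2.** *Let $K\le m$. Fix a voter $i$ and a level $y\ge0$ with $p=G_i(y)>0$, and let $J=\tilde x_i$. Then $\Pr[u_{iJ}>y]\ge c\cdot\Pr[\tilde u_{iJ}>y]$, where*

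- *(a) if $y\ge t_i$, then $c=\frac1p\int_0^p\Pr[\mathrm{Bin}(m-1,v)<K]\,dv$;*
- *(b) if $y<t_i$, then $c=\Pr[\mathrm{Bin}(m-1,\tau_i)<K]\cdot\Big(1-\frac1{\sqrt{2(m-K+1)p}}\Big)$.*

*Proof of Theorem 3.1.* If $K\ge m$, the mechanism is optimal. Otherwise, apply the lemma with $K'=\lceil K/2\rceil\le m/2$ in place of $K$, with $t_i=Q_i(\frac{K'}{2m})$ and $h_i=Q_i$.

The variable $\mathrm{Bin}(m-1,\tau_i)$ has mean and variance at most $K'/2$. By Chebyshev's inequality, it is smaller than $K'$ with probability at least $1-2/K'$. In case (a) we have $p\le\tau_i$, so $c\ge1-2/K'$. In case (b) we have $p>\frac{K'}{2m}$, so $2(m-K'+1)p\ge K'/2$.

In both cases we may use the factor $1-2/K'-\sqrt{2/K'}\ge1-4/K-2/\sqrt K$. Integrating over $y$ and summing over $i$ proves the first claim.

For $K=1$, let $\theta_i=Q_i(2/m)$ and split $u_{ij}=(u_{ij}-\theta_i)^++\min(u_{ij},\theta_i)$. Then $\mathrm{OPT}\le\mathrm{OPT}_1+\mathrm{OPT}_2$, where the two terms are the expected optima for the two parts.

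First resample with $t_i=\theta_i$ and $h_i=(Q_i-\theta_i)^+$. For $y\ge\theta_i$ we have $mp\le2$, so case (a) gives
$$c=\frac{1-(1-p)^m}{mp}\ge\frac{1-e^{-2}}2.$$
Integrating over these $y$ yields $\mathrm{OPT}_1\le2.32\,\mathrm{ALG}$.

Next resample with $t_i=\infty$ and $h_i=\min(Q_i,\theta_i)$. For $y<\theta_i$ we have $mp>2$ and $\tau_i=0$, so case (b) gives $c\ge\frac12$. Integrating over these $y$ yields $\mathrm{OPT}_2\le2\,\mathrm{ALG}$. ∎

## 4 Distribution-Independent Mechanisms

We return to voting. Resampling requires the entire distribution, and the available queries may be far too few to learn it, since $n$ can be much smaller than $m$.

Fortunately, only a few quantiles matter. Among $n$ voters, the smallest $p$ for which some alternative is likely to lie in the top $p$-quantile of $k$ voters is about $\frac knm^{-1/k}$. Such an alternative has welfare at least $k\,Q(p)$. We show that $\mathrm{OPT}$ is at most a constant times the best of these values over powers of two $k$, apart from the contributions of the mean and of the largest single utility. The relevant quantiles depend only on $n$ and $m$, so we can measure each of them with one query.

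### 4.1 Calibrated Voting

Let $n\ge3$, and let $g$ be the largest power of two with $3g\le n$. Fix disjoint groups $P,T,V$ of $g$ voters each. A *scale* is a power of two $k$ with $1\le k\le\min(g,2\ln m)$. Define
$$p_k=\frac{4k}{g}\,m^{-1/k},\qquad r_k=\lfloor mp_k\rfloor .$$
A scale is *ordinal* if $1/m\le p_k<1$, and *rare* if $p_k<1/m$. There are at most $g$ scales.

**Definition 4.1.** *Calibrated voting* proceeds as follows, breaking ties by fixed orders.

1. For each ordinal scale $k$, ask a different voter in $P$ for her utility $a_k$ at position $r_k$. Let $\kappa$ maximize $ka_k$, and set $\hat A=\kappa a_\kappa$. If there is no ordinal scale, set $\hat A=0$.
2. Ask each voter in $T$ for her top utility, and credit it to her top alternative. Let $\hat W$ be the largest total credit of any alternative.
3. If $\hat W\ge\hat A/18$, select an alternative with credit $\hat W$. Otherwise, let each voter in $V$ approve her top $r_\kappa$ alternatives, and select the most approved one.

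For $n\le2$, run step 2 on all voters and select an alternative with the largest credit.

**Theorem 4.2.** *Calibrated voting is a deterministic, distribution-independent, 1-query mechanism. There is an absolute constant $C$ such that its average distortion is at most $C$ for all $n,m$ and every common distribution.*

The proof is in Appendix B. The queries are nonadaptive, and all but $O(\log\log m)$ of them ask for a top utility.

### 4.2 Beyond a Common Distribution

Theorem 3.1 allows voter-specific distributions, and Theorem 4.2 allows an unknown one. Allowing both makes the problem strictly harder, as we prove in Appendix C.

**Theorem 4.3.** *Fix $c\ge1$. Suppose that a distribution-independent $K$-query mechanism, possibly randomized and adaptive, has average distortion at most $c$ for all $n$ and all $\mathcal D_1,\dots,\mathcal D_n$. Then $K=\Omega_c(\log\log m)$.*

The problem nevertheless remains much easier than in the worst case, as we prove in Appendix D.

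**Theorem 4.4.** *There is a deterministic, distribution-independent mechanism that makes $O((\log\log m)^2)$ queries per voter and has average distortion at most $7$ for all $n,m$ and all $\mathcal D_1,\dots,\mathcal D_n$.*

## 5 Discussion

### 5.1 Limitations

Our proof of Theorem 4.2 gives $C=15000$. We have not optimized this constant, and we make no claim that the mechanism is practical as stated. A quadratic gap also remains between Theorems 4.3 and 4.4.

### 5.2 Benchmarks

Average distortion is a ratio of expectations over a random profile. The expected distortion of Gonczarowski et al. [2023] instead conditions on an arbitrary profile. Our theorems concern only the former, which is the benchmark in the open problems we address.

### 5.3 Extensions

The proof of Theorem 4.4 uses only that the rankings are independent and uniform given the sorted utilities. It therefore applies even when an adversary fixes each voter's sorted utilities before the rankings are drawn. We leave open the best constant achievable with one query, whether or not the distribution is known.

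## References

- G. Amanatidis, G. Birmpas, A. Filos-Ratsikas, and A. A. Voudouris. Peeking behind the ordinal curtain: Improving distortion via cardinal queries. *Artificial Intelligence*, 2021.
- G. Amanatidis, A. Filos-Ratsikas, and A. A. Voudouris. Optimal query-distortion tradeoffs for matching and voting. arXiv:2612.16854, 2026.
- C. Boutilier, I. Caragiannis, S. Haber, T. Lu, A. D. Procaccia, and O. Sheffet. Optimal social choice functions: A utilitarian view. *Artificial Intelligence*, 2015.
- I. Caragiannis and K. Fehrs. Beyond the worst case: Distortion in impartial culture electorates. *WINE*, 2024. arXiv:2307.07350.
- I. Caragiannis, V. Gkatzelis, and S. Homrighausen. The distortion of prior-independent $b$-matching mechanisms. arXiv:2602.11404, 2026.
- P. Dhangwatnotai, T. Roughgarden, and Q. Yan. Revenue maximization with a single sample. *Games and Economic Behavior*, 2015.
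- S. Ebadian and N. Shah. Every bit helps: Achieving the optimal distortion with a few queries. *AAAI*, 2025.
- Y. A. Gonczarowski, G. Kehne, A. D. Procaccia, B. Schiffer, and S. Zhang. The distortion of binomial voting defies expectation. *NeurIPS*, 2023.
- P. Hitczenko and S. Montgomery-Smith. Measuring the magnitude of sums of independent random variables. *Annals of Probability*, 2001.
- R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. *Statistica Neerlandica*, 1980.
- R. Latała. Estimation of moments of sums of independent real random variables. *Annals of Probability*, 1997.
- A. D. Procaccia and J. S. Rosenschein. The distortion of cardinal preferences in voting. *CIA*, 2006.
- W. R. Thompson. On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. *Biometrika*, 1933.

## A Proof of Lemma 3.2

Condition on the resampled quantiles of all voters other than $i$, and drop the index $i$. For each alternative $j$, this fixes the best outcome that assigns $j$ to our voter, if there is one. Let $a_j$ be the other voters' contribution to the objective in that outcome, or $-\infty$ if there is none.

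Then $J$ maximizes $a_j+h(\tilde q_j)$, with ties broken by a fixed order. Fix $j$. Up to null sets, given $\tilde q_j=v$, the event $J=j$ has the form
$$\bigcap_{j'\ne j}\{\tilde q_{j'}>\theta_{j'}(v)\},$$
where each $\theta_{j'}$ is nondecreasing. This has two consequences.

- **(F1)** The function $f(v)=\Pr[J=j\mid\tilde q_j=v]$ is nonincreasing.
- **(F2)** Given $J=j$ and $\tilde q_j=v$, the other resampled quantiles are independent and uniform on intervals $(\theta_{j'}(v),1)$. In particular, each is below any given $x$ with probability at most $x$.

It suffices to show that
$$\Pr[J=j,\ u_j>y]\ge c\int_0^pf(v)\,dv,$$
because the integral equals $\Pr[J=j,\ \tilde u_j>y]$. We use Chebyshev's integral inequality: for two nonincreasing functions on an interval, the average of the product is at least the product of the averages.

**Case (a).** Let $v<p$, and condition on $J=j$ and $\tilde q_j=v$. By (F2), alternative $j$ is in the top $K$ with probability at least $\Pr[\mathrm{Bin}(m-1,v)<K]$. In that event its utility is part of the signal, since $\tilde u_j>y\ge t$. Hence $u_j=\tilde u_j>y$. The probability bound is nonincreasing in $v$, so the claim follows from (F1) and the integral inequality.

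**Case (b).** Here $p\ge\tau$, and we may assume that $c>0$. Let $S=\{j'\ne j:\tilde q_{j'}<\tau\}$, which is independent of $\tilde q_j$. By (F2),
$$\Pr\big[|S|<K\ \big|\ J=j,\ \tilde q_j=v\big]\ge\Pr[\mathrm{Bin}(m-1,\tau)<K].\tag{1}$$

Fix a value of $S$ with $|S|<K$, and let $M=m-|S|\ge m-K+1$. The function $f_S(v)=\Pr[J=j\mid\tilde q_j=v,S]$ is still nonincreasing. We bound the probability of *failure*, meaning $u_j\le y$, given $S$, $J=j$ and $\tilde q_j=v<p$.

If $v<\tau$, then $j$ is in the top $K$ and $\tilde u_j>t$. So $u_j=\tilde u_j>y$, and failure is impossible. Set $\varphi(v)=0$ for these $v$.

If $\tau<v<p$, write $v'=\frac{v-\tau}{1-\tau}$ and $p'=\frac{p-\tau}{1-\tau}$. As $|S|<K$, the signal shows that exactly the alternatives in $S$ exceed $t$. Given the signal, the true quantiles of the other $M$ alternatives are independent of $\tilde q$, and are distributed as $M$ sorted independent uniform draws from $(\tau,1)$. The number of them below $p$ is therefore $Z\sim\mathrm{Bin}(M,p')$.

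Let $I$ be the number of alternatives outside $S$ that are ranked above $j$. Under our conditioning, each of the $M-1$ candidates is independently above $j$ with probability at most $v'$. Failure occurs exactly when $Z\le I$, so its probability is at most
$$\varphi(v)=\Pr[Z\le\mathrm{Bin}(M-1,v')],$$
where the two binomials are independent.

The function $\varphi$ is nondecreasing on $(0,p)$. For an integer $z\geq 0$, the derivative of $\mathbb E[(\mathrm{Bin}(M,x)-z)^+]$ in $x$ is $M\Pr[\mathrm{Bin}(M-1,x)\ge z]$. With $Z'$ an independent copy of $Z$, we get
$$\frac1p\int_0^p\varphi(v)\,dv=\frac{1-\tau}{pM}\,\mathbb E[(Z'-Z)^+]\le\frac{1-\tau}{pM}\sqrt{\frac{Mp'}2}\le\frac1{\sqrt{2Mp}}.$$
The first inequality uses $\mathbb E[(Z'-Z)^+]=\frac12\mathbb E|Z'-Z|\le\frac12\sqrt{2\operatorname{Var}Z}$. The second uses $(1-\tau)^2p'\le p$.

Applying the integral inequality to $f_S$ and $1-\varphi$ gives
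$$\Pr[J=j,\ u_j>y\mid S]\ge\Big(1-\frac1{\sqrt{2(m-K+1)p}}\Big)\Pr[J=j,\ \tilde q_j<p\mid S].$$
Summing over all $S$ with $|S|<K$, weighted by their probabilities, and applying (1) completes the proof. ∎

## B Proof of Theorem 4.2

For $n\le2$, the winner's welfare is at least $\max_{i,j}u_{ij}$, so the distortion is at most $2$. Assume $n\ge3$. Let $\mu$ be the mean of $\mathcal D$, and define
$$W=\mathbb E[\hat W],\qquad B=\max_{\text{scales }k}k\,Q(p_k).$$
Scales with $p_k\ge1$ have $Q(p_k)=0$, so they contribute nothing to $B$.

**Lemma B.1.** *Let $k$ be a scale, and let $S_1,\dots,S_g$ be independent random sets of alternatives. Suppose that each $S_i$ is either uniform among sets of a fixed size, or always has size at most one. If $\Pr[j\in S_i]\ge p_k/2$ for all $i,j$, then with probability at least $\frac12$ some alternative belongs to at least $k$ of the sets.*

*Proof.* Split the sets into $k$ blocks of size $g/k$. Say that a block *covers* $j$ if one of its sets contains $j$.

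Let $x=m^{-1/k}$, which is at most $e^{-1/2}$ because $k\le2\ln m$. A block covers $j$ with probability at least $1-e^{-2x}\ge x$. Hence the event $E_j$ that every block covers $j$ has probability at least $1/m$.

For $j\ne j'$, the events $j\in S_i$ and $j'\in S_i$ are nonpositively correlated. This property is preserved by complementing both events and by intersecting independent pairs of events. So $E_j$ and $E_{j'}$ are nonpositively correlated.

The number $X$ of events $E_j$ that occur thus satisfies $\mathbb E[X]\ge1$ and $\mathbb E[X^2]\le\mathbb E[X]+\mathbb E[X]^2\le2\,\mathbb E[X]^2$. By the Cauchy–Schwarz inequality, $\Pr[X>0]\ge\frac12$. ∎

**Lemma B.2.** $\mathrm{OPT}\le6\,(39B+5W+2g\mu)$.

*Proof.* Since $n<6g$, the voters can be split into at most six groups of size at most $g$. It suffices to bound the expected optimum for $g$ voters by $39B+5W+2g\mu$.

Let $\bar k$ be the largest scale. For every scale $k$ we have $B/k\ge Q(p_k)$, and so $G(B/k)\le p_k$. We bound separately the expected optimum of the utilities in each of three ranges. If $B=0$, only the first range contributes.

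*Utilities above $B$.* Bounding the maximum over alternatives by the sum gives
$$gm\,\mathbb E\big[u\,\mathbf 1\{u>B\}\big]=gm\,B\,G(B)+\int_B^\infty gm\,G(y)\,dy.$$
For $y\ge B$, we have $gm\,G(y)\le gm\,p_1=4$. So the first term is at most $4B$.

Also, $1-e^{-x}\ge x/5$ on $[0,4]$. Hence the largest utility in group $T$ exceeds $y$ with probability at least $gm\,G(y)/5$. That utility is at most $\hat W$, so the integral is at most $5W$.

*Utilities in $(B/\bar k,B]$.* Let $y=u\,\mathbf 1\{B/\bar k<u\le B\}$ and $\lambda=\frac{\ln m}{2B}$. For a scale $k\ge2$, the event $u\in(B/k,2B/k]$ has probability at most $p_k$, and on it $e^{\lambda y}\le m^{1/k}$. Therefore
$$\mathbb E[e^{\lambda y}]\le1+\sum_kp_km^{1/k}\le1+\frac{8\bar k}g\le1+\frac{16\ln m}g.$$
By Lemma 2.2, this range contributes at most $17(\ln m)/\lambda=34B$.

*Utilities at most $B/\bar k$.* If $\bar k=g$, these contribute at most $B$. Otherwise $\bar k>\ln m$, and Lemma 2.2 bounds their contribution by $B+2g\mu$. ∎

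**Proof of Theorem 4.2.** We bound each of $g\mu$, $W$ and $B$ in terms of $\mathrm{ALG}$.

*The mean.* The winner depends on the voters in $P$ only through their sorted utilities. Their rankings are uniform and independent of these, so each has expected utility $\mu$ for the winner. Hence $g\mu\le\mathrm{ALG}$.

*Rare scales.* Let $k$ be rare. For $i\in T$, let $S_i$ contain her top alternative if its quantile is below $p_k$, and let $S_i$ be empty otherwise. Since $mp_k<1$,
$$\Pr[j\in S_i]=\frac{1-(1-p_k)^m}m\ge\frac{p_k}2.$$
By Lemma B.1, $\hat W\ge k\,Q(p_k)$ with probability at least $\frac12$. Hence $k\,Q(p_k)\le2W$.

If there is no ordinal scale, the mechanism always obtains welfare at least $\hat W$. Then $W\le\mathrm{ALG}$ and $B\le2\,\mathrm{ALG}$, and Lemma B.2 finishes the proof. From now on, assume that there is an ordinal scale.

*The measurements.* Let $k^*$ maximize $k\,Q(p_k)$ over ordinal scales, and let $B^*$ be this maximum. Write $a_k=Q(\zeta_k)$, where $\zeta_k$ is the quantile of the alternative queried for scale $k$. Let $\mathcal E$ be the event that
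$$\zeta_{k^*}\le p_{k^*}\qquad\text{and}\qquad\zeta_k>\frac{r_k}{8m}\ \text{ for every ordinal scale }k.$$
Because $p_{2k}\ge2p_k$, the positions $r_k$ of ordinal scales are distinct positive integers. Parts 1 and 2 of Lemma 2.1 give
$$\Pr[\mathcal E]\ge\frac12-\sum_{r\ge1}\frac18\Big(\frac e8\Big)^{r-1}=\frac12-\frac1{8-e}>\frac3{10}.$$
On $\mathcal E$, we have $\hat A\ge B^*$ and $a_\kappa\le Q(\frac{r_\kappa}{8m})$.

*The approval winner.* Condition on the quantiles of all voters in $P\cup T$, and suppose that $\mathcal E$ holds. This fixes $\kappa$, $\hat A$ and $\hat W$, and reveals nothing about $V$.

The approval sets in $V$ are independent uniform sets of size $r_\kappa\ge mp_\kappa/2$. By Lemma B.1, the approval winner has at least $\kappa/2$ approvals in expectation.

Given the approval sets, an approved alternative is equally likely to be in each of the voter's top $r_\kappa$ positions, independently of her sorted utilities. By part 3 of Lemma 2.1, each approval therefore contributes at least $a_\kappa/9$ in expectation. So the approval winner has conditional expected welfare at least $\hat A/18$.

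*Conclusion.* The alternative with credit $\hat W$ has welfare at least $\hat W$. On $\mathcal E$, step 3 thus obtains conditional expected welfare at least $\max(\hat W,\hat A/18)$. Since $\mathcal E$ is independent of $\hat W$,
$$\mathrm{ALG}\ge\tfrac3{10}\max\big(W,\ B^*/18\big).$$
It follows that $W\le\frac{10}3\mathrm{ALG}$ and $B\le\max(B^*,2W)\le60\,\mathrm{ALG}$. By Lemma B.2,
$$\mathrm{OPT}\le6\big(2340+\tfrac{50}3+2\big)\mathrm{ALG}\le15000\,\mathrm{ALG}.\qquad∎$$

## C Proof of Theorem 4.3

Set $\beta=\lceil50c\rceil$, $n=\lfloor\frac23\ln m\rfloor$ and $d=\lfloor\log_\beta(n/16)\rfloor$. Take $m$ large enough that $d\ge2$.

Independently give each voter a *type* $b_i$. For $t=1,\dots,d$, the type is $\beta^t$ with probability $\frac1{d\beta^t}$. With the remaining probability, which is at least $\frac12$, it is $0$.

Let $e_{ij}=\ln(1/q_{ij})$, a standard exponential variable, and define
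$$u_{ij}=\max\big(e_{ij}/\beta,\ b_i\,\mathbf 1\{e_{ij}\ge b_i\}\big).$$
For fixed types, this is an instance with voter-specific distributions. All expectations below include the types.

*The optimum.* The sum $\sum_ib_i$ has mean $n$ and variance at most $n\beta^d\le n^2/16$. It therefore lies in $[n/2,3n/2]$ with probability at least $\frac34$.

Given such types, each alternative independently satisfies $e_{ij}\ge b_i$ for all $i$ with probability at least $e^{-3n/2}\ge1/m$. Any such alternative has welfare at least $n/2$. Hence
$$\mathrm{OPT}\ge\tfrac34\big(1-\tfrac1e\big)\tfrac n2\ge\tfrac n5.$$

*The mechanism.* Reveal all $e_{ij}$ to the mechanism, and let it query every voter once more, about the winner. Call a voter *exposed* once one of her answers differs from $e_{ij}/\beta$. The winner's welfare is at most
$$\frac1\beta\max_j\sum_ie_{ij}+\sum_{i\text{ exposed}}b_i.$$
By Lemma 2.2 with $\lambda=\frac12$, the maximum has expectation at most $2(\ln m+n\ln2)\le5n$.

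An answer differs from $e_{ij}/\beta$ only if $b_i\le e_{ij}<\beta b_i$. Each query therefore tests at most one nonzero type. Given the history, the type of an unexposed voter follows its prior conditioned on avoiding some nonzero values. So a query that tests type $\beta^t$ exposes her with probability at most $\frac2{d\beta^t}$, and adds at most $2/d$ to the second sum in expectation. Thus
$$\mathrm{ALG}\le n\Big(\frac5\beta+\frac{2(K+1)}d\Big).$$

The assumed guarantee holds for every choice of types, and hence on average. This gives
$$\frac15\le c\Big(\frac5\beta+\frac{2(K+1)}d\Big)\le\frac1{10}+\frac{2c(K+1)}d.$$
Therefore $K+1\ge d/(20c)=\Omega_c(\log\log m)$. ∎

## D Proof of Theorem 4.4

Condition on each voter's sorted utilities $w_i(1)\ge\dots\ge w_i(m)$, and let $\mu_i$ be their average. The rankings remain independent and uniform. We prove the bound under this conditioning.

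*The mechanism.* Query all top utilities, and let $v$ be the largest. We may assume $v>0$. Let $d\ge0$ be the least integer with $2^d\ge\ln m$.

For each voter $i$ and each $\ell=0,\dots,d$, use binary search to find the largest power of two $\rho_{i\ell}\le m$ with $w_i(\rho_{i\ell})\ge v2^{-\ell}$. Set $\rho_{i\ell}=0$ if there is none. This takes $O((\log\log m)^2)$ queries per voter in total.

Voter $i$ awards position $r$ the score
$$s_i(r)=\max\{v2^{-\ell}:r\le\rho_{i\ell}\},$$
or $0$ if this set is empty. Select the alternative with the highest total score, breaking ties by a fixed order.

*Lower bounds on $\mathrm{ALG}$.* Let $H$ be the expected highest total score. Each $s_i$ is nonincreasing and at most $w_i$, and some voter has $s_i(1)=v$. Hence $v\le H\le\mathrm{ALG}$.

Suppose the winner is at position $r+1$ in voter $i$'s ranking. It still wins after positions $r$ and $r+1$ in that ranking are swapped. So the probability that the winner is at position $r$ is nonincreasing in $r$. By Chebyshev's sum inequality, voter $i$ has expected utility at least $\mu_i$ for the winner. Hence $\sum_i\mu_i\le\mathrm{ALG}$.

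*Upper bound on $\mathrm{OPT}$.* Utilities below $v2^{-d}$ are at most $v/\ln m$. By Lemma 2.2, they contribute at most $v+2\sum_i\mu_i\le3\,\mathrm{ALG}$.

If $w_i(r)\ge v2^{-d}$, take the least $\ell$ with $w_i(r)\ge v2^{-\ell}$. Then $\rho_{i\ell}\ge\lceil r/2\rceil$, and so $w_i(r)\le2s_i(\lceil r/2\rceil)$.

Split the vector $r\mapsto s_i(\lceil r/2\rceil)$ into its restrictions to odd and to even positions. Each restriction can be rearranged so that it is at most $s_i$ in every position. Because the rankings are uniform, rearranging does not change the expected highest total score. These utilities therefore contribute at most $4H\le4\,\mathrm{ALG}$.

Adding the two ranges gives $\mathrm{OPT}\le7\,\mathrm{ALG}$. ∎
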